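\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ch}{ch}

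\title[Indecomposability in relative dimension two]{On semi-orthogonal indecomposability in relative dimension two, and irregular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth projective irregular threefolds have an indecomposable derived category: they are those with nef canonical bundle which are not fibred over a curve in surfaces with $P_g=q=0$. In particular, Lin's conjecture on irregular varieties with nef and effective canonical bundle holds in dimension three. This follows from a nonexistence theorem for semi-orthogonal decompositions, valid in every dimension, for morphisms with fibres of dimension at most two. The proof compares Euler characteristics of the cohomology sheaves of an endomorphism complex, and uses an inequality for subschemes of a fibre obtained by reduction modulo $p$. We also give a finite numerical test for indecomposability of regular threefolds with $P_g>0$. Finally, we show that the derived category of a resolution of a threefold is indecomposable over the base if and only if the canonical bundle is relatively nef.
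\end{abstract}

\maketitle

\section{Introduction}

Blow-ups, projective bundles and standard flips all produce semi-orthogonal decompositions of the bounded derived category of coherent sheaves. One therefore expects the varieties whose derived category cannot be decomposed to be closely related to the minimal ones. The two classes are not equal, since the structure sheaf of any surface with $P_g=q=0$ is exceptional. The following conjecture, stated for example in \cite[Conjecture 1.6]{BGL} and \cite[Question E]{BBOR}, excludes such examples by asking for a canonical section.

\begin{conj}\label{conjnef}
If $X$ is a smooth projective variety with $K_X$ nef and effective, then $D(X)$ is indecomposable.
\end{conj}

Kawatani and Okawa \cite{KO} proved that one component of any decomposition is supported in the canonical base locus, and that the components are stable under $\Pic^0(X)$. Lin \cite{Lin} combined the two facts to replace the canonical base locus by the paracanonical one, and was led to single out the irregular case.

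\begin{conj}[{\cite[Conjecture 1.16]{Lin}}]\label{conjlin}
If $X$ is a smooth projective variety with $K_X$ nef and effective and $q(X)\geq1$, then $D(X)$ is indecomposable.
\end{conj}

Since then, Caucci \cite{Cau} has identified the paracanonical base locus with the relative base locus over the Albanese variety. Indecomposability is known when the Albanese morphism is finite, by Pirozhkov \cite{P1}, and for minimal irregular surfaces, by Okawa \cite{Ok}. Pirozhkov \cite{P2} proved it for minimal varieties whose canonical base locus has dimension at most one, which settles Conjecture \ref{conjnef} for surfaces. For threefolds near the Noether line see Chen and N\'u\~nez \cite{CN}, and for restrictions on supports of higher dimension see \cite{P3}. In the converse direction, Wu and Zhang \cite{WZ} proved that indecomposability forces $K_X$ to be nef in dimensions three and four.

On a threefold the paracanonical base locus may contain surfaces. A nef line bundle on a thickened curve acquires sections after a twist in $\Pic^0$, but there is no such statement for a thickened surface. In Section 3 we give a method for two-dimensional supports which does not need these sections. Its main consequence is the following classification.

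\begin{thm}[= Theorem \ref{irregular}]\label{A}
Let $X$ be a smooth projective threefold with $q(X)\geq1$. Then $D(X)$ is indecomposable if and only if $K_X$ is nef and $X$ has no fibration over a curve whose general fibre has $P_g=q=0$. In particular, Conjecture \ref{conjlin} holds in dimension three.
\end{thm}

What matters is the dimension of the fibres of the Albanese morphism, and not the dimension of $X$.

\begin{thm}[= Theorem \ref{albanese}]\label{B}
Let $X$ be a smooth projective variety with $K_X$ nef, and let $f:X\to Y$ be the Stein factorization of its Albanese morphism. Assume that all fibres of $f$ have dimension at most two, and that one of the following holds.
\begin{enumerate}
\item $\dim Y\geq\dim X-1$.
\item $K_X$ is effective and $Y$ is smooth.
\end{enumerate}
Then $D(X)$ is indecomposable.
\end{thm}

\begin{rem}\
\begin{enumerate}
\item Theorem \ref{B} recovers indecomposability for varieties with finite Albanese morphism, and for minimal surfaces with $P_g+q>0$. These results are not used in the proof.
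\item There is no assumption on the singularities or multiplicities of the fibres.
\item If $K_X$ is nef and (1) holds, but larger fibres are present, then one component of any decomposition is supported on the fibres of dimension at least three. See Theorem \ref{main}.
\end{enumerate}
\end{rem}

In Section 4 we also treat regular threefolds. The case $B=0$ of the next theorem is due to Pirozhkov \cite{P2}.

\begin{thm}[= Theorem \ref{regular}]
Let $X$ be a smooth projective threefold with $K_X$ nef and effective, and let $B$ be the fixed divisor of $|K_X|$. If $D(X)$ is decomposable, then $q(X)=0$ and $K_X\cdot D^2>0$ for some divisor $0<D\leq B$.
\end{thm}

Section 5 contains an application to resolutions of singularities.

\begin{thm}[= Theorem \ref{resolution}]
Let $f:X\to Y$ be a resolution of a normal projective variety, with $X$ projective and all fibres of dimension at most two. If $K_X$ is $f$-nef, then $0$ and $D(X)$ are the only admissible subcategories of $D(X)$ stable under tensoring with $f^*\Perf(Y)$. If $\dim X=3$, the converse holds.
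\end{thm}

We describe the proof. Let $a$ be the projection of a skyscraper sheaf to one component. Every self-extension of $a$ is detected at a single point. If $\Supp a$ has dimension one or two and $K_X$ is nef on it, this fact and the self-duality of $R\mathcal{H}om(a,a)$ produce a sheaf $G$ with
$$H^1(G)=0,\qquad h^0(G\otimes\omega_X)<h^0(G).$$
We then show that this sheaf cannot be supported on a fibre. The use of a spectral sequence with three columns is in the tradition of Mukai's lemma on surfaces, as in \cite{KuO}. The use of Frobenius to isolate one component of the Chern character is borrowed from local algebra, see \cite{Rob}.

We do not prove Conjecture \ref{conjnef} or Conjecture \ref{conjlin} in general, and we make no claim that they hold beyond the cases above. The method does not apply to supports of dimension three or more. Moreover, Example \ref{fake} shows that a surface which is not contained in a fibre can support an exceptional object even when $K_X$ is ample on it.

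\begin{notn}
We work over $\C$, except in the proof of Proposition \ref{positivity}. Throughout, $X$ is a smooth connected projective variety of dimension $n\geq2$, and $D(X)$ is its bounded derived category of coherent sheaves. (For curves the statements above follow from \cite{KO}.) We put $P_g(X)=h^0(\omega_X)$ and $q(X)=h^1(\cO_X)$. Points are closed points. A \emph{fibration} is a morphism $f:X\to Y$ onto a normal projective variety with $f_*\cO_X=\cO_Y$. It may be birational, and $Y$ may be a point. The \emph{Albanese fibration} is the one given by the Stein factorization of the Albanese morphism.
\end{notn}

\section{Semi-orthogonal decompositions and skyscraper sheaves}

\begin{defn}
A \emph{semi-orthogonal decomposition} $D(X)=\langle\cA,\cB\rangle$ is a pair of strictly full triangulated subcategories with $\Hom(\cB,\cA)=0$, such that each object $E$ fits into a triangle $E_{\cB}\to E\to E_{\cA}\to E_{\cB}[1]$ with $E_{\cA}\in\cA$ and $E_{\cB}\in\cB$. It is \emph{trivial} if $\cA=0$ or $\cB=0$, and $D(X)$ is \emph{indecomposable} if all its decompositions are trivial. Given a fibration $f:X\to Y$, the decomposition is \emph{$Y$-linear} if $\cA$ and $\cB$ are stable under tensoring with $f^*\Perf(Y)$.
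\end{defn}

The triangle of an object is unique up to isomorphism. In this section and the next we fix a decomposition $D(X)=\langle\cA,\cB\rangle$. For a point $x\in X$ we write
\begin{equation}\label{triangle}
b\longrightarrow k(x)\longrightarrow a\longrightarrow b[1],\qquad Z=\Supp a,
\end{equation}
for the triangle of $k(x)$ and the support of its $\cA$-part. The three lemmas below are variants of arguments in \cite{KO,Lin,P2,P3}. We include the proofs.

\begin{lem}\label{basic}
Let $U$ be an open set containing $Z\cup\{x\}$.
\begin{enumerate}
\item The map $\Ext^i(a,a)\to\Ext^i(k(x),a)$ is an isomorphism for all $i$.
\item If $a\neq0$, then $Z$ is connected and contains $x$. If $\dim Z\leq0$, then $k(x)\in\cA$ or $k(x)\in\cB$.
\item For $s\in H^0(U,\omega_X)$, the morphism $s:a\to a\otimes\omega_X$ vanishes on $U\setminus\{x\}$.
\item If a vector bundle $V$ of rank $k$ on $U$ is an iterated extension of copies of $\cO_U$, then $a\otimes V\cong a^{\oplus k}$.
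\end{enumerate}
\end{lem}

\begin{proof}
We identify complexes on $U$ supported in $Z\cup\{x\}$ with complexes on $X$ supported there. Statement (1) follows from $\Ext^*(b,a)=0$.

A connected component of $Z$ not containing $x$ would give a nonzero idempotent of $a$ whose composition with $k(x)\to a$ is zero. This contradicts (1). If $\dim Z\leq0$, then $a\otimes\omega_X\cong a$, so $\Hom(a,b[1])\cong\Hom(b,a[n-1])^\vee=0$. Hence $k(x)\cong a\oplus b$, and one summand vanishes. This proves (2).

By Serre duality $\Ext^*(a,b\otimes\omega_X)=0$. So every morphism $a\to a\otimes\omega_X$ factors through $k(x)\otimes\omega_X$, which gives (3).

For (4), we have $a\otimes V\in\cA$ and $b\otimes V\in\cB$. Therefore the tensor product of \eqref{triangle} with $V$ is the triangle of $k(x)^{\oplus k}$.
\end{proof}

\begin{lem}\label{localize}
Let $f:X\to Y$ be a fibration. Assume that the decomposition is $Y$-linear, or that $f$ is the Albanese fibration. Then $Z\subset f^{-1}(f(x))$.
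\end{lem}

\begin{proof}
Let $P$ be a line bundle which preserves $\cA$ and $\cB$. Then $a\otimes P\cong a$ by uniqueness of \eqref{triangle}. Let $\nu:C\to Z$ be the normalization of an irreducible curve in $Z$. For some $j$, the quotient of $\nu^*\cH^j(a)$ by its torsion is a vector bundle of rank $\rho>0$. It is invariant under tensoring with $\nu^*P$, so taking determinants gives $\nu^*P^{\rho}\cong\cO_C$.

In the first case, take for $P$ the pullback of an ample line bundle on $Y$. It follows that $f$ contracts $\nu(C)$. In the second case, every $P\in\Pic^0(X)$ preserves $\cA$ and $\cB$ by \cite[Theorem 3.9]{KO}. As $\Pic^0(X)$ is divisible, the map $\Pic^0(X)\to\Pic^0(C)$ is zero, and again $f$ contracts $\nu(C)$. Thus $f(Z)$ is finite, and we conclude by Lemma \ref{basic}(2).
\end{proof}

\begin{lem}\label{dichotomy}
Let $X_0\subset X$ be a nonempty open set such that, for each $x\in X_0$, the sheaf $k(x)$ lies in $\cA$ or in $\cB$. Then either all objects of $\cA$ or all objects of $\cB$ are supported in $X\setminus X_0$.
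\end{lem}

\begin{proof}
If $k(x)\in\cA$, then all objects of $\cB$ vanish near $x$. The same holds with $\cA$ and $\cB$ exchanged. Hence the supports of $(\cO_X)_{\cA}$ and $(\cO_X)_{\cB}$, which cover $X$, are disjoint on the connected set $X_0$. So one of them contains $X_0$. If it is the first, then $k(x)\in\cA$ for all $x\in X_0$, and $\cB$ is supported in $X\setminus X_0$. The other case is symmetric.
\end{proof}

\section{General theory for supports of dimension two}

For a coherent sheaf $G$ on $X$ of dimension at most two, put
$$\delta(G)=\chi(G\otimes\omega_X)-\chi(G).$$
This is additive in exact sequences. Since $(e^{K_X}-1)\operatorname{td}(X)$ equals $K_X$ up to terms of degree at least three, the Riemann--Roch theorem gives
\begin{equation}\label{delta}
\delta(G)=K_X\cdot\ch_{n-1}(G).
\end{equation}
If $\dim G\leq1$, then $\ch_{n-1}(G)$ is the class of an effective or zero $1$-cycle on $\Supp G$.

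\subsection{The endomorphism complex}

\begin{thm}\label{count}
Assume that $1\leq\dim Z\leq2$ and that $K_X$ is nef on $Z$. Then there is a coherent sheaf $G$ supported in $Z$ with the following properties.
\begin{enumerate}
\item $H^1(G)=0$ and $h^0(G\otimes\omega_X)<h^0(G)$.
\item For every open set $U\supset Z$, every $s\in H^0(U,\omega_X)$ annihilates $G$.
\item For every $V$ as in Lemma \ref{basic}(4), we have $G\otimes V^\vee\cong G^{\oplus k}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cE=R\mathcal{H}om(a,a)$, so that $\cE^\vee\cong\cE$. Its cohomology sheaves $\cH^j$ are supported in $Z$. Put
$$w=\sum_j\dim\Ext^j(a,a),\qquad h=\sum_jh^2(\cH^j).$$

\emph{Step 1: the local-to-global spectral sequence.}
The complex $W=R\mathcal{H}om(k(x),a)$ is supported at $x$, so $H^j(X,W)=H^0(\cH^j(W))$. Therefore the isomorphism $H^j(X,\cE)\to H^j(X,W)$ of Lemma \ref{basic}(1) factors through the edge map $H^j(X,\cE)\to H^0(\cH^j)$. So the edge map is injective.

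The spectral sequence $H^i(\cH^j)\Rightarrow H^{i+j}(X,\cE)$ has only the columns $i=0,1,2$, and we have just seen that only the column $i=0$ survives. Hence $H^1(\cH^j)=0$ for all $j$, and there are exact sequences
\begin{equation}\label{edge}
0\to\Ext^j(a,a)\to H^0(\cH^j)\to H^2(\cH^{j-1})\to0.
\end{equation}
Summing over $j$, without signs, we obtain
\begin{equation}\label{first}
\sum_j\chi(\cH^j)=w+2h.
\end{equation}

\emph{Step 2: the duality spectral sequence.}
Put $\cG_i^j=\mathcal{E}xt^{n-i}(\cH^j,\cO_X)$. This sheaf vanishes unless $i\in\{0,1,2\}$, and it has dimension at most $i$. Moreover, $\cG_2^j$ has no nonzero subsheaf of dimension less than two. Indeed, locally it is $\mathcal{H}om(\cH^j,\cO_X/I)$, where $I$ is generated by a regular sequence of length $n-2$ annihilating $\cH^j$.

Consider the spectral sequence
\begin{equation}\label{dual}
E_2^{p,-j}=\mathcal{E}xt^p(\cH^j,\cO_X)\ \Longrightarrow\ \cH^{p-j}(\cE^\vee)\cong\cH^{p-j}.
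\end{equation}
Its only differentials are the maps $d_2:\cG_2^j\to\cG_0^{j+1}$. Their images have finite length, and we let $\ell$ be the sum of these lengths. Put $G^m=\cG_2^{n-2-m}$. The edge map $\cH^m\to G^m$ has kernel of dimension at most one and cokernel of finite length. It therefore induces a surjection on $H^1$ and an isomorphism on $H^2$. By Step 1,
\begin{equation}\label{hull}
H^1(G^m)=0,\qquad\sum_m\chi(G^m)=\sum_mh^0(G^m)+h.
\end{equation}
Serre duality gives $H^2(\cH^j)^\vee\cong\Ext^{n-2}(\cH^j,\omega_X)\cong H^0(\cG_2^j\otimes\omega_X)$, so
\begin{equation}\label{serre}
h=\sum_mh^0(G^m\otimes\omega_X).
\end{equation}

\emph{Step 3: Euler characteristics.}
Put $e_i=\sum_j\chi(\cG_i^j)$ and $\gamma_i=\sum_j\ch_{n-1}(\cG_i^j)$. Note that $\gamma_0=0$. From \eqref{dual} we get
$$\sum_j\chi(\cH^j)=e_2+e_1+e_0-2\ell,\qquad\sum_j\ch_{n-1}(\cH^j)=\gamma_2+\gamma_1.$$
On the other hand, the derived dual of $\cH^j$ has class $(-1)^n([\cG_2^j]-[\cG_1^j]+[\cG_0^j])$ in $K_0(X)$. Its Euler characteristic is $(-1)^n\chi(\cH^j\otimes\omega_X)$, and its $\ch_{n-1}$ is $(-1)^{n-1}\ch_{n-1}(\cH^j)$. Hence
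$$\sum_j\chi(\cH^j\otimes\omega_X)=e_2-e_1+e_0,\qquad\sum_j\ch_{n-1}(\cH^j)=-\gamma_2+\gamma_1.$$
The two formulas for $\ch_{n-1}$ give $\sum_j\ch_{n-1}(\cH^j)=\gamma_1$. Adding the two formulas for $\chi$ and using \eqref{delta}, we find
$$2\sum_j\chi(\cH^j)+K_X\cdot\gamma_1=2e_2+2(e_0-\ell).$$
The class $\gamma_1$ is an effective or zero $1$-cycle on $Z$, so $K_X\cdot\gamma_1\geq0$. Thus $\sum_j\chi(\cH^j)\leq e_2+(e_0-\ell)$. Substituting \eqref{first}, \eqref{hull} and \eqref{serre} yields
\begin{equation}\label{ineq}
\sum_mh^0(G^m\otimes\omega_X)\ \leq\ \sum_mh^0(G^m)-\bigl(w-(e_0-\ell)\bigr).
\end{equation}

\emph{Step 4: we show that $w>e_0-\ell$.}
Let $S^m\subset\cH^m$ be the deepest piece of the filtration given by \eqref{dual}. It is the quotient of $\cG_0^{n-m}$ by the image of $d_2$. So it has finite length, and $\sum_mh^0(S^m)=e_0-\ell$.

We claim that $H^0(S^m)$ lies in the subspace $\Ext^m(a,a)\subset H^0(\cH^m)$ of \eqref{edge}. Consider the morphism
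$$\cE':=(\tau^{\geq n-m}\cE)^\vee\longrightarrow\cE^\vee\cong\cE.$$
The spectral sequence \eqref{dual} for $\cE'$ consists of the terms with $j\geq n-m$. It shows that $\cH^m(\cE')=\cG_0^{n-m}$, and that this sheaf maps onto $S^m$. It also shows that $\cH^{m-1}(\cE')$ is built from $\cG_1^{n-m}$ and a quotient of $\cG_0^{n-m+1}$. So $\cH^{m-1}(\cE')$ has dimension at most one, and its $H^2$ vanishes. Since $\cE'$ is supported in $Z$, the edge map $H^m(X,\cE')\to H^0(\cH^m(\cE'))$ is therefore surjective. The map $H^0(\cG_0^{n-m})\to H^0(S^m)$ is surjective as well, since both sheaves have finite length. The claim follows.

The identity of $a$ defines a section of $\cH^0$ whose germ is nonzero at every point of $Z$. As $\dim Z\geq1$, it does not lie in $H^0(S^0)$. Hence $w\geq(e_0-\ell)+1$.

\emph{Step 5: conclusion.}
By \eqref{hull}, \eqref{ineq} and Step 4, some $G=G^m$ satisfies (1). By Lemma \ref{basic}(3), a section $s$ as in (2) acts by zero on every $\cH^j$ away from $x$. The same then holds for $G$. Since $G$ has no nonzero subsheaf of finite length, $s$ annihilates $G$. Finally, Lemma \ref{basic}(4) gives $\cE\otimes V\cong\cE^{\oplus k}$, so $\cH^j\otimes V\cong(\cH^j)^{\oplus k}$. Applying $\mathcal{E}xt^{n-2}(-,\cO_X)$ gives (3).
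\end{proof}

\subsection{From sheaves to subschemes}

\begin{lem}\label{filtration}
Let $G$ be a coherent sheaf of dimension at most two with $H^1(G)=0$. Then $G$ has a subsheaf $G'$ with $\chi(G')\geq h^0(G)$ which is an iterated extension of structure sheaves of closed subschemes.
\end{lem}

\begin{proof}
Start with $G_0=0$. If $G/G_i$ has a nonzero global section, let $G_{i+1}/G_i$ be the subsheaf which it generates. This is the structure sheaf of a closed subscheme. Since $G$ is noetherian, the process ends with a subsheaf $G'$ such that $H^0(G/G')=0$. Then $H^0(G')=H^0(G)$, and $H^1(G')$ injects into $H^1(G)=0$. So $\chi(G')=h^0(G)+h^2(G')$.
\end{proof}

\begin{cor}\label{subscheme}
Assume that $1\leq\dim Z\leq2$ and that $K_X$ is nef on $Z$. Then there is a closed subscheme $T$ supported in $Z$, contained in the zero scheme of every section of $\omega_X$ defined near $Z$, such that
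$$\delta(\cO_T)<0\qquad\text{or}\qquad H^2(\cO_T\otimes\omega_X)\neq0.$$
\end{cor}

\begin{proof}
Take $G$ from Theorem \ref{count} and $G'\subset G$ from Lemma \ref{filtration}, with factors $\cO_{T_i}$. Each $T_i$ is supported in $Z$, and it lies in the required zero schemes by Theorem \ref{count}(2). If no $T_i$ satisfies the conclusion, then $\delta(G')\geq0$ and $H^2(G'\otimes\omega_X)=0$. Then
$$h^0(G\otimes\omega_X)\geq h^0(G'\otimes\omega_X)\geq\chi(G'\otimes\omega_X)\geq\chi(G')\geq h^0(G),$$
which contradicts Theorem \ref{count}(1).
\end{proof}

\subsection{An inequality for subschemes of a fibre}

For a divisor $T$ on a threefold, the next proposition says that $L\cdot T^2\leq0$, which follows from Zariski's lemma or the Hodge index theorem. In higher codimension we use Frobenius instead.

\begin{prop}\label{positivity}
Let $f:X\to Y$ be a fibration and $y\in Y$ a point with $\dim f^{-1}(y)\leq2$. Let $L$ be a line bundle on $X$ which is nef on $f^{-1}(y)$. Then every closed subscheme $T$ supported in $f^{-1}(y)$ satisfies
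$$L\cdot\ch_{n-1}(\cO_T)\geq0.$$
\end{prop}

\begin{proof}
It is enough to treat $mL+A$ for $A$ ample and all $m>0$. So we may assume that $L$ is ample on the fibre. Choose $N$ such that $\fm_y^N$ annihilates $\cO_T$.

Spread out the data over a finitely generated subring of $\C$, with $X$ smooth and $T$ flat, and specialize to a general closed point. The intersection number is unchanged. The fibre still has dimension at most two, $L$ is still ample on it, and $\fm_y^N$ still annihilates $\cO_T$. We may therefore work over an algebraically closed field of characteristic $p>0$.

Let $Y_0$ be an affine neighbourhood of $y$ such that $L$ is ample on $U=f^{-1}(Y_0)$. After replacing $L$ by a power, choose $u\in H^0(U,L)$ which vanishes at no associated point of $\cO_T$ and at no generic point of $f^{-1}(y)$. Let $H\subset U$ be its divisor. After shrinking $Y_0$, the projective morphism $H\to Y_0$ has fibres of dimension at most one. Hence $H^1(H,-)$ is right exact on coherent sheaves. The finite $\cO(Y_0)$-module $R=H^1(H,\cO_H)$ is supported on the locus of one-dimensional fibres. Since $\dim H\leq n-1$, we have $\dim\Supp R\leq n-2$.

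Let $\cO_{T_e}$ be the pullback of $\cO_T$ under the $e$-th power of the absolute Frobenius of $X$. Frobenius is flat because $X$ is smooth. Thus $u^{p^e}$, and so also $u$, is a nonzerodivisor on $\cO_{T_e}$. By the splitting principle, $\ch_i(\cO_{T_e})=p^{ei}\ch_i(\cO_T)$. Riemann--Roch now gives
\begin{equation}\label{frob}
\begin{aligned}
\chi(\cO_{T_e\cap H})&=\chi(\cO_{T_e})-\chi(\cO_{T_e}\otimes L^{-1})\\
&=p^{e(n-1)}\,L\cdot\ch_{n-1}(\cO_T)-\tfrac12p^{e(n-2)}\,L\cdot(L+K_X)\cdot\ch_{n-2}(\cO_T).
\end{aligned}
\end{equation}

Suppose that $\fm_y\subset\cO(Y_0)$ has $c$ generators. Then $J_e=\fm_y^{cNp^e}$ annihilates $\cO_{T_e}$, so $\cO_{T_e\cap H}$ is a quotient of $\cO_H/J_e\cO_H$. By right exactness and the theory of the Hilbert--Samuel polynomial,
$$-\chi(\cO_{T_e\cap H})\leq h^1(\cO_{T_e\cap H})\leq\operatorname{length}(R/J_eR)=O(p^{e(n-2)}).$$
Divide \eqref{frob} by $p^{e(n-1)}$ and let $e\to\infty$.
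\end{proof}

\subsection{Fibres of dimension at most two}

We use the following theorems of Koll\'ar for a fibration $f:X\to Y$, where $r=\dim X-\dim Y$.
\begin{itemize}
\item[(K1)] The sheaves $R^if_*\omega_X$ are torsion-free, and they vanish for $i>r$ \cite[Theorem 2.1]{Ko1}.
\item[(K2)] Over the smooth locus of $Y$ we have $R^rf_*\omega_X\cong\omega_Y$. This is \cite[Proposition 7.6]{Ko1}, applied to smooth models of $X$ and $Y$ which are unchanged over that locus.
\item[(K3)] $Rf_*\omega_X\cong\bigoplus_iR^if_*\omega_X[-i]$ \cite[Theorem 3.1]{Ko2}.
\end{itemize}
If $Y$ is a curve, then the $R^if_*\omega_X$ are locally free by (K1). Hence $h^i(\omega_F)$, and by duality $h^i(\cO_F)$, is the same for all scheme-theoretic fibres $F$. Grauert's theorem then gives:
\begin{itemize}
\item[(K4)] If $Y$ is a curve, the sheaves $R^if_*\cO_X$ are locally free and commute with base change.
\end{itemize}

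\begin{defn}\label{good}
A point $y\in Y$ is \emph{good} if $\dim f^{-1}(y)\leq2$, the divisor $K_X$ is nef on $f^{-1}(y)$, and one of the following holds.
\begin{itemize}
\item[(a)] $r\leq1$.
\item[(b)] $r=2$, the variety $Y$ is smooth at $y$, and the general fibre of $f$ has $P_g>0$.
\item[(c)] $r=2$, the variety $Y$ is a curve, and the general fibre of $f$ has $q>0$.
\end{itemize}
\end{defn}

\begin{prop}\label{pointwise}
If $Z\subset f^{-1}(y)$ for a good point $y$, then $k(x)\in\cA$ or $k(x)\in\cB$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(2), it is enough to derive a contradiction from $\dim Z\geq1$. Let $Y_0$ be an affine neighbourhood of $y$ over which all fibres have dimension at most two, and put $U=f^{-1}(Y_0)$. Then $H^2(U,-)$ is right exact on coherent sheaves. By \eqref{delta} and Proposition \ref{positivity},
\begin{equation}\label{nonneg}
\delta(\cO_T)\geq0\quad\text{for every closed subscheme $T$ supported in $f^{-1}(y)$.}
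\end{equation}

\emph{Case} (a). By (K1) we have $H^2(U,\omega_X)=0$. So $H^2(\cO_T\otimes\omega_X)=0$ for all $T$ as in \eqref{nonneg}. This contradicts Corollary \ref{subscheme}.

In the two remaining cases we take $Y_0$ smooth. Then $U\to Y_0$ is flat, and the scheme-theoretic fibre $F$ over $y$ is a Gorenstein surface with $\omega_F\cong\omega_X|_F$. For $T$ as in \eqref{nonneg}, the sheaf $\cO_T$ has a finite filtration whose factors are quotients of $\cO_{F\cap T}$. To see this, take a composition series of $\cO_Y/\fm_y^N$ for large $N$.

\emph{Case} (b). We have $R\Gamma(F,\omega_F)\cong Rf_*\omega_X\otimes^Lk(y)$. By (K2), $h^2(\omega_F)=1$, so $H^0(\cO_F)=\C$. By (K3), the map $f_*\omega_X\otimes k(y)\to H^0(\omega_F)$ is injective. Its source is nonzero because $f_*\omega_X$ has positive rank. So there is $s\in H^0(U,\omega_X)$ with $s|_F\neq0$.

The map $s:H^2(\cO_F)\to H^2(\omega_F)$ is Serre dual to the injective map $s:H^0(\cO_F)\to H^0(\omega_F)$, so it is surjective. If $F_s\subset F$ is the zero scheme of $s|_F$, it follows that $H^2(\cO_{F_s}\otimes\omega_X)=0$. Now let $T$ be as in Corollary \ref{subscheme}. Since $s$ vanishes on $T$, the sheaf $\cO_T$ is filtered by quotients of $\cO_{F_s}$. Hence $H^2(\cO_T\otimes\omega_X)=0$. Together with \eqref{nonneg}, this is a contradiction.

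\emph{Case} (c). By (K4), $H^0(\cO_F)=\C$, and there is $\eta\in H^1(U,\cO_U)$ with $\eta|_F\neq0$. Represent $\eta$ by a cocycle $(\eta_{ij})$. The functions $\exp(\varepsilon\eta_{ij})$ define a line bundle on $U\times\operatorname{Spec}\C[\varepsilon]/(\varepsilon^k)$. Let $V_k$ be its direct image on $U$. It has rank $k$, and the factors $\varepsilon^iV_k/\varepsilon^{i+1}V_k$ are copies of $\cO_U$. Any two consecutive factors form an extension of class $\pm\eta$.

The leading term of a nonzero section of $V_k|_F$ is a nonzero constant. Since $\eta|_F\neq0$, such a constant does not lift through the next factor, so it must occur in the last one. Therefore
$$h^2(\omega_F\otimes V_k^\vee)=h^0(V_k|_F)=1.$$

Take $G$ from Theorem \ref{count} and $G'\subset G$ from Lemma \ref{filtration}. Then $\delta(G')\geq0$ by \eqref{nonneg}. The sheaf $G'$ has a filtration by quotients of $\cO_F$, say with $M$ factors. So $h^2(G'\otimes\omega_X\otimes V_k^\vee)\leq M$ for all $k$. Using Theorem \ref{count}(3) we get
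\begin{align*}
k\,h^0(G\otimes\omega_X)&=h^0(G\otimes\omega_X\otimes V_k^\vee)\geq h^0(G'\otimes\omega_X\otimes V_k^\vee)\\
&\geq k\,\chi(G'\otimes\omega_X)-M\geq k\,h^0(G)-M.
\end{align*}
For $k>M$ this contradicts Theorem \ref{count}(1).
\end{proof}

\begin{thm}\label{main}
Let $f:X\to Y$ be a fibration and $Y_0\subset Y$ a nonempty open set of good points. Let $D(X)=\langle\cA,\cB\rangle$. Assume that the decomposition is $Y$-linear, or that $f$ is the Albanese fibration. Then one of the following is true.
\begin{enumerate}
\item All objects of $\cA$ are supported in $f^{-1}(Y\setminus Y_0)$.
\item All objects of $\cB$ are supported in $f^{-1}(Y\setminus Y_0)$.
\end{enumerate}
In particular, if all points of $Y$ are good, the decomposition is trivial.
\end{thm}

\begin{proof}
By Lemma \ref{localize} and Proposition \ref{pointwise}, Lemma \ref{dichotomy} applies to $X_0=f^{-1}(Y_0)$.
\end{proof}

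\section{Examples}

\subsection{Varieties with Albanese fibres of dimension at most two}

\begin{thm}\label{albanese}
Let $K_X$ be nef, and assume that all fibres of the Albanese fibration $f:X\to Y$ have dimension at most two. Assume either that $\dim Y\geq\dim X-1$, or that $K_X$ is effective and $Y$ is smooth. Then $D(X)$ is indecomposable.
\end{thm}

\begin{proof}
If $r\leq1$, every point of $Y$ satisfies Definition \ref{good}(a). Otherwise $r=2$, the variety $Y$ is smooth, and $K_X$ is effective. A nonzero section of $\omega_X$ restricts to a nonzero canonical section on the general fibre, so every point satisfies (b). Apply Theorem \ref{main}.
\end{proof}

\begin{cor}
Let $X$ be a smooth projective fourfold whose Albanese morphism has image of dimension at least three and contracts no divisor to a point. Then $D(X)$ is indecomposable if and only if $K_X$ is nef.
\end{cor}

\begin{proof}
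One direction is Theorem \ref{albanese}. The other is the theorem of Wu and Zhang \cite{WZ} that a smooth projective fourfold with indecomposable derived category has nef canonical divisor.
\end{proof}

\subsection{Derived categories of irregular threefolds}

We first give the relative statement.

\begin{thm}\label{relative3}
Let $f:X\to Y$ be a fibration of a smooth projective threefold with $\dim Y\geq1$. All $Y$-linear decompositions of $D(X)$ are trivial if and only if $K_X$ is $f$-nef and the general fibre of $f$ is not a surface with $P_g=q=0$.
\end{thm}

\begin{proof}
All fibres have dimension at most two, and if $r=2$ then $Y$ is a smooth curve. So the two conditions imply that all points of $Y$ are good, and Theorem \ref{main} applies.

The converse is known, and we recall the argument. Suppose that $K_X$ is not $f$-nef. Then there is an extremal contraction $g:X\to X'$ over $Y$. By Mori's classification \cite{Mori}, either $X'$ is smooth or $g$ contracts a divisor $E$ to a point. In the first case $g^*D(X')$ is a nonzero proper admissible subcategory. In the second case $\cO_E$ is exceptional and generates one. See \cite[Section 3]{WZ}. Suppose next that $Y$ is a curve and the general fibre has $P_g=q=0$. Then $Rf_*\cO_X\cong\cO_Y$ by (K4), so $f^*D(Y)$ is a nonzero proper admissible subcategory. Each of these subcategories is stable under tensoring with $f^*\Perf(Y)$, and hence so is its orthogonal.
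\end{proof}

\begin{thm}\label{irregular}
Let $X$ be a smooth projective threefold with $q(X)\geq1$. Then $D(X)$ is indecomposable if and only if $K_X$ is nef and $X$ has no fibration over a curve whose general fibre has $P_g=q=0$. In particular, $D(X)$ is indecomposable if $K_X$ is nef and effective.
\end{thm}

\begin{proof}
The conditions are necessary by the constructions in the previous proof. Assume that they hold. The Albanese fibration $f:X\to Y$ has $\dim Y\geq1$, so as above all points of $Y$ are good. By Theorem \ref{main}, every decomposition is trivial. Finally, if $K_X$ is effective, then the general fibre of any fibration has $P_g>0$.
\end{proof}

\subsection{Regular threefolds}

\begin{thm}\label{regular}
Let $X$ be a smooth projective threefold with $K_X$ nef and effective, and let $B$ be the fixed divisor of $|K_X|$. If $D(X)$ is decomposable, then $q(X)=0$ and $K_X\cdot D^2>0$ for some divisor $0<D\leq B$.
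\end{thm}

\begin{proof}
We have $q(X)=0$ by Theorem \ref{irregular}. Fix a nontrivial decomposition. By Lemmas \ref{dichotomy} and \ref{basic}(2), there is a point $x$ with $\dim Z\geq1$. By Lemma \ref{basic}(3), $Z\setminus\{x\}$ lies in every canonical divisor, so $\dim Z\leq2$.

Let $T$ be given by Corollary \ref{subscheme}, and let $D\geq0$ be the largest divisor contained in $T$. Since $T$ lies in every canonical divisor, $D\leq B$. The kernel $Q$ of $\cO_T\to\cO_D$ has dimension at most one. By Serre duality on $D$,
$$H^2(\cO_T\otimes\omega_X)\cong H^2(\cO_D\otimes\omega_X)\cong H^0(\cO_D(D))^\vee.$$
A subdivisor of $B$ does not move, so $h^0(\cO_X(D))=1$. Since $q(X)=0$, we get $H^0(\cO_D(D))=0$. Therefore $\delta(\cO_T)<0$. But
$$\delta(\cO_T)=\delta(Q)+\delta(\cO_D)=\delta(Q)-\tfrac12K_X\cdot D^2,$$
and $\delta(Q)\geq0$ because $K_X$ is nef. Hence $K_X\cdot D^2>0$.
\end{proof}

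In contrast with the case of curves \cite{P2}, positivity of $K_X$ along a surface does not by itself prevent the surface from supporting an admissible subcategory. The following is a variant of the example with an Enriques surface in \cite{P3}.

\begin{eg}\label{fake}
Let $S$ be a fake projective plane with automorphism group of order $21$. By \cite{GKMS}, there is an ample line bundle $H$ on $S$ with $\omega_S\cong H^3$ and $H^*(S,H)=0$. Embed $S$ in $X=\mathbb{P}(\cO_S\oplus H)$ as the section with normal bundle $H$. Since $H^*(S,\cO_S)=\C$, the sheaf $\cO_S$ is an exceptional object of $D(X)$. However, $\omega_X|_S\cong H^2$ is ample. Here $K_X\cdot S^2=2$ and $\delta(\cO_S)=-1$, so $T=S$ realizes the first alternative of Corollary \ref{subscheme}.
\end{eg}

\section{Application to resolutions of singularities}

If $Y$ has rational singularities, the derived category of a resolution is a categorical resolution of $Y$. One may ask whether it contains a smaller one. For threefolds the answer is the one predicted by the minimal model program.

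\begin{thm}\label{resolution}
Let $f:X\to Y$ be a birational morphism from a smooth projective variety to a normal projective variety, with fibres of dimension at most two. If $K_X$ is $f$-nef, then $0$ and $D(X)$ are the only admissible subcategories of $D(X)$ stable under tensoring with $f^*\Perf(Y)$. If $\dim X=3$, the condition on the fibres is automatic and the converse holds.
\end{thm}

\begin{proof}
Let $\cB$ be such a subcategory. Since $\Perf(Y)$ is closed under duals, $\cB^\perp$ is also stable under tensoring with $f^*\Perf(Y)$. So $D(X)=\langle\cB^\perp,\cB\rangle$ is a $Y$-linear decomposition. All points of $Y$ satisfy Definition \ref{good}(a), and Theorem \ref{main} shows that the decomposition is trivial. The converse for threefolds is part of Theorem \ref{relative3}.
\end{proof}

\end{document}
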